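\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}[section]
\newtheorem{coro}[prop]{Corollary}
\newtheorem{lemm}[prop]{Lemma}
\newtheorem{theoalph}{Theorem}
\renewcommand{\thetheoalph}{\Alph{theoalph}}

\theoremstyle{definition}
\newtheorem{defi}[prop]{Definition}

\newcommand{\partn}[1]{{\smallskip \noindent \textbf{#1.}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\OK}{\mathcal{O}_K}
\newcommand{\mK}{\mathfrak{m}_K}
\newcommand{\tK}{\widetilde{K}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\adj}{adj}

\begin{document}

\title[Isolated periodic points in several variables]{Isolation of periodic points in several variables in positive characteristic}
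\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider analytic germs in any number of variables over an ultrametric field of positive characteristic.
We prove that a fixed point whose multipliers have norm at most one and are not roots of unity is isolated as a periodic point, with an explicit radius of isolation.
No Diophantine or non-resonance condition is needed.
This was known in one variable and in characteristic zero, and it settles for these fixed points a problem left open by Levy.
For arbitrary multipliers, we show that all small cycles lie on an invariant submanifold, tangent to the generalized eigenspaces of the roots of unity.
As a consequence, Xie's conjecture on the non-density of periodic points holds for every map having a cycle with a multiplier that is not a root of unity.
Finally, for a diagonal linear part congruent to the identity, we determine for each period the least possible distance from a cycle to the fixed point.
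\end{abstract}

\maketitle

\section{Introduction}
\label{s:introduction}

Over an ultrametric field of characteristic zero, Herman and Yoccoz showed that an analytic germ in one variable can be linearized near every irrationally indifferent fixed point~\cite{HerYoc83}.
In particular, other periodic points cannot accumulate on such a point.
In positive characteristic linearization fails, even for quadratic polynomials~\cite{Lin04}.
Lindahl and Rivera-Letelier proved that the fixed point is nonetheless isolated as a periodic point~\cite[Corollary~1.1]{LinRiv16a}.

The corresponding problem in several variables was taken up by Levy.
For a morphism of projective space in characteristic zero, he showed that a fixed point is isolated if its multipliers have norm at most one~\cite[Theorem~1.6]{Lev15}.
He left open the case of positive characteristic, see~\cite[\S1]{Lev15}.
His separation of the attracting directions reduces the problem to one variable when a single multiplier is indifferent.
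We know of no earlier general result for two or more indifferent multipliers.

In this paper we solve this problem in every dimension, for all fixed points none of whose multipliers is a root of unity, see Theorem~\ref{t:bound} in~\S\ref{ss:bound intro}.
When roots of unity do occur, we prove that the small cycles are confined to an invariant submanifold on which all multipliers are roots of unity, see Theorem~\ref{t:manifold} in~\S\ref{ss:manifold intro}.
So what remains of the problem is its purely parabolic case, which we do not settle.
We also find the exact distance to the fixed point at which cycles of a given period can first appear, see Theorem~\ref{t:optimal} in~\S\ref{ss:optimal intro}.

To see the difficulty, let~$\Lambda$ be the linear part of a germ~$f$ in characteristic~$p$, and suppose its eigenvalues~$\lambda_i$ are close to~$1$.
The linear part of~$f^{p^n} - \id$ is~$(\Lambda - I)^{p^n}$, and its eigenvalues have norms~$|\lambda_i - 1|^{p^n}$.
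The nonlinear terms are in general controlled only by the largest of these numbers.
Comparing the two thus excludes points of period~$p^n$ only from a ball that shrinks with~$n$.
The interpolation of iterates by a flow~\cite{Poo14}, which handles this situation over $p$-adic fields, is not available.
We study instead all the finite differences along a cycle at the same time.

\subsection{Normalized germs}
\label{ss:normalized}
Fix a prime number~$p$ and an algebraically closed field~$K$ of characteristic~$p$, complete for a non-trivial ultrametric norm~$|\cdot|$.
Every ultrametric field of characteristic~$p$ is contained in such a field.
We write~$\OK$, $\mK$, and~$\tK$ for its ring of integers, maximal ideal, and residue field, and we indicate reduction by a tilde.
Vectors and matrices are endowed with the maximum norm.

A \emph{germ} in~$N$ variables is an $N$-tuple of convergent power series
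$$ f(z) = \Lambda z + g(z), $$
where~$\Lambda$ is a matrix and~$g$ has order at least~$2$.
Its \emph{multipliers} are the eigenvalues of~$\Lambda$.
We call~$f$ \emph{normalized} if its coefficients are in~$\OK$.
Then~$f$ converges on the open unit ball~$\mK^N$, where it satisfies~$|f(z)| \le |z|$, and its multipliers have norm at most~$1$.
Conversely, a germ whose multipliers have norm at most~$1$ is linearly conjugate to a normalized one: Put~$\Lambda$ in Jordan form and rescale.

\subsection{A lower bound in every dimension}
\label{ss:bound intro}
Our first result bounds the distance from a periodic point to the origin in terms of the multipliers alone.

\begin{theoalph}
\label{t:bound}
Let~$f$ be a normalized germ in~$N$ variables with linear part~$\Lambda$, and suppose no multiplier of~$f$ is a root of unity.
Let~$q \ge 1$ be the least common multiple of the orders of those reductions of multipliers that are roots of unity in~$\tK$.
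Then every periodic point~$z_0 \neq 0$ of~$f$ in~$\mK^N$ satisfies
$$ |z_0| \ge |\det(\Lambda^q - I)|^2 > 0. $$
\end{theoalph}

Here~$q = 1$ if no reduction is a root of unity.
The matrix~$\Lambda$ is not required to be invertible or diagonalizable, and the multipliers may be resonant.
Passing to an iterate and normalizing, we obtain the following.

\begin{coro}
\label{c:isolated}
In positive characteristic and in every dimension, a periodic point of an analytic map is isolated as a periodic point if its multipliers have norm at most~$1$ and none of them is a root of unity.
\end{coro}

\subsection{The parabolic manifold}
\label{ss:manifold intro}
The next result makes no assumption on the multipliers.
Given a germ with linear part~$\Lambda$, its \emph{parabolic subspace} is the sum of the generalized eigenspaces of~$\Lambda$ whose eigenvalues are roots of unity.

\begin{theoalph}
\label{t:manifold}
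For every germ~$f$ there is a unique germ of analytic submanifold~$W$ through the origin that is invariant under~$f$ and whose tangent space at the origin is the parabolic subspace.
Moreover, the origin has a neighborhood~$U$ such that every cycle of~$f$ contained in~$U$ is contained in~$W$.
\end{theoalph}

In particular, a germ with no root of unity among its multipliers has no small cycles, even if some multipliers are repelling.
The substance of the theorem is its last assertion.
Invariant manifolds that separate multipliers of different norms were constructed by Gl\"ockner~\cite{Glo13}, and invariant submanifolds under a lower bound for small divisors by Levy~\cite[Lemmas~2.3 and~2.4]{Lev15}.

In one variable, a generic parabolic fixed point is isolated~\cite{LinRiv16b}.
Theorem~\ref{t:manifold} carries this over to fixed points with one parabolic direction.

\begin{coro}
\label{c:semiparabolic}
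Let~$\Lambda$ be a matrix whose eigenvalues have norm at most~$1$, and suppose exactly one of them, counted with multiplicity, is a root of unity.
Then there is a nonzero polynomial in finitely many Taylor coefficients of~$g$, whose nonvanishing implies that the origin is isolated as a periodic point of the germ~$\Lambda z + g(z)$.
\end{coro}

As a substitute for $p$-adic interpolation, Xie conjectured the following for the field~$k = \overline{\F}_p((t))$: If an analytic automorphism of~$\mathcal{O}_k^N$ is congruent to the identity modulo~$t$ and has infinite order, then its periodic points are not dense~\cite[Conjecture~1.1]{Xie23}.
Our second corollary proves this for all maps except those whose multipliers at every cycle are roots of unity.

\begin{coro}
\label{c:xie}
Let~$k$ be a field of characteristic~$p$ that is complete for a non-trivial ultrametric norm, and let~$f \colon \mathcal{O}_k^N \to \mathcal{O}_k^N$ be given by power series whose coefficients are in~$\mathcal{O}_k$ and tend to zero.
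\begin{enumerate}
\item[1.]
If some periodic point of~$f$ has a multiplier that is not a root of unity, then the periodic points of~$f$ are not dense in~$\mathcal{O}_k^N$.
\item[2.]
If every periodic point has such a multiplier, then the periodic points are nowhere dense.
This is the case when the Jacobian determinant of~$f$ is a constant that is not a root of unity.
\end{enumerate}
\end{coro}

\subsection{Optimal cycles}
\label{ss:optimal intro}
For a normalized germ in one variable whose multiplier~$\lambda$ satisfies~$0 < |\lambda - 1| < 1$, the periodic points that are not fixed have norm at least~$|\lambda - 1|^{\frac{p - 1}{p}}$, and this is sharp~\cite[Lemma~2.3 and Theorem~A]{LinRiv16a}.
In several variables the sharp bound turns out to involve the two multipliers closest to~$1$, and only those.

\begin{theoalph}
\label{t:optimal}
Let~$N \ge 2$, let~$\lambda_1$, \ldots, $\lambda_N$ be in~$K$, and suppose the numbers~$\eps_i := |\lambda_i - 1|$ satisfy~$1 > \eps_1 \ge \cdots \ge \eps_N > 0$.
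Put~$\Lambda := \diag(\lambda_1, \ldots, \lambda_N)$.
Then the following properties hold.
\begin{enumerate}
\item[1.]
Let~$z_0$ in~$\mK^N \setminus \{ 0 \}$ be a periodic point of a normalized germ with linear part~$\Lambda$.
Then its minimal period is~$p^n$ for some~$n \ge 0$, and
\begin{equation}
\label{e:optimal}
|z_0| \ge
\begin{cases}
\eps_N & \text{if } n = 0; \\
\eps_{N - 1}^{\frac{1}{p}} \cdot \eps_N^{\frac{p - 1}{p}} & \text{if } n \ge 1.
\end{cases}
\end{equation}
\item[2.]
There is a normalized polynomial map with linear part~$\Lambda$ that has, for every~$n \ge 0$, a point of minimal period~$p^n$ for which~\eqref{e:optimal} is an equality.
\end{enumerate}
\end{theoalph}

The bound in one variable is the same formula with the convention~$\eps_0 = 1$.

\subsection{Organization}
\label{ss:organization}
After some preliminaries, in~\S\ref{s:bound} we prove Theorem~\ref{t:bound}.
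The proof rests on a family of weighted norms of the finite differences along a cycle, and on a continuity argument in the weight.

In~\S\ref{s:manifold} we prove Theorem~\ref{t:manifold} and its corollaries, by removing the non-parabolic directions in decreasing order of~$|\lambda - 1|$.
This section does not use Theorem~\ref{t:bound}.
Both sections exploit the identity~$(S - 1)^{p^n} = S^{p^n} - 1$ for a composition operator~$S$, a standard tool in the study of wild automorphisms since Sen~\cite{Sen69}.

In~\S\ref{s:optimal} we prove Theorem~\ref{t:optimal}.
There we borrow two arguments from~\cite{LinRiv16a}: Bounding the product of the norms of the points of a cycle by a constant term, and excluding multiple periodic points by specializing to an additive polynomial.

\section{The lower bound}
\label{s:bound}
We collect some elementary facts in~\S\ref{ss:preliminaries}, and prove Theorem~\ref{t:bound} in~\S\ref{ss:differences}.

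\subsection{Preliminaries}
\label{ss:preliminaries}
For~$r > 0$, let~$\cT_r$ be the Banach algebra of power series~$\varphi = \sum a_\beta z^\beta$ such that~$|a_\beta| r^{|\beta|} \to 0$, with the norm~$\| \varphi \|_r := \max |a_\beta| r^{|\beta|}$.
The number of variables will be clear from the context.
The norm of a vector or matrix over~$\cT_r$ is the largest norm of an entry.

Let~$\varphi$ be in~$\cT_r$, and let~$G$ and~$G'$ be tuples of norm at most~$r$, with entries in~$\cT_r$ or in~$K$.
Then~$\varphi(G)$ has norm at most~$\| \varphi \|_r$.
Moreover, telescoping each monomial gives
\begin{equation}
\label{e:divided}
\varphi(G) - \varphi(G') = \sum_i \psi_i \cdot (G_i - G_i'),
\quad \text{with } \| \psi_i \|_r \le \frac{\| \varphi \|_r}{r}.
\end{equation}

\begin{defi}
Given~$R$ in~$(0, 1]$, a germ~$\Lambda z + g(z)$ is \emph{$R$-controlled} if for every~$r$ in~$(0, R)$ the entries of~$g$ are in~$\cT_r$ and~$\| g \|_r \le r^2$.
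\end{defi}

Normalized germs are $1$-controlled, and every germ becomes $1$-controlled after conjugating by a homothety.

\begin{lemm}
\label{l:periods}
Let~$f$ be an $R$-controlled germ whose linear part satisfies~$|\Lambda - I| < 1$.
Then the minimal period of each periodic point of norm less than~$R$ is a power of~$p$.
\end{lemm}
\begin{proof}
Fix~$r < R$ and put~$\eta := \max \{ |\Lambda - I|, r \} < 1$.
By~\eqref{e:divided}, on the closed ball of radius~$r$ the map~$f - \id$ is $\eta$-Lipschitz and~$f$ is $1$-Lipschitz.
The same then holds for~$G := f^{p^n}$, for every~$n \ge 0$.
Let~$z$ be a point of this ball such that~$v := G(z) - z$ is nonzero.
For every~$i \ge 0$ we have~$|G^i(z) - z| \le |v|$, so~$|G^{i + 1}(z) - G^i(z) - v| \le \eta |v|$.
Summing, we get~$|G^m(z) - z - m v| < |v|$ for every~$m \ge 1$.
Hence~$G^m(z) \neq z$ if~$m$ is not divisible by~$p$.
\end{proof}

\subsection{Finite differences along a cycle}
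\label{ss:differences}
Theorem~\ref{t:bound} is deduced below from the following special case.

\begin{prop}
\label{p:p power}
Let~$f$ be a normalized germ with linear part~$\Lambda$, and let~$z_0$ in~$\mK^N \setminus \{ 0 \}$ be fixed by~$f^{p^n}$, for some~$n \ge 0$.
Then~$|z_0| \ge |\det(\Lambda - I)|^2$.
\end{prop}
\begin{proof}
Put~$M := \Lambda - I$, $\delta := |\det M|$, and~$r := |z_0|$.
Then~$\delta \le 1$, and we can assume~$\delta > 0$.
Write~$f(z) = \Lambda z + g(z)$.

\partn{1}
Consider the algebra of functions from~$\Z/p^n\Z$ to~$K$, with the supremum norm~$|\cdot|$ and the operator
$$ (\Delta u)(k) := u(k + 1) - u(k). $$
Since the characteristic is~$p$, we have~$\Delta^{p^n} = 0$.
For~$s$ in~$(0, 1]$ define
$$ \nu_s(u) := \max_{j \ge 0} |\Delta^j u| \, s^{-j}, $$
and extend this to vectors by taking the maximum over the entries.
This is an ultrametric norm that depends continuously on~$s$, and it satisfies~$\nu_s(u) \ge \nu_1(u) = |u|$.
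The identity
$$ \Delta(uv) = (\Delta u) v + u (\Delta v) + (\Delta u)(\Delta v) $$
shows that~$\Delta^j(uv)$ is a sum of terms~$\Delta^a u \cdot \Delta^b v$ with~$a + b \ge j$.
Since~$s \le 1$, it follows that~$\nu_s(uv) \le \nu_s(u) \nu_s(v)$.

Let~$Z$ be the vector-valued function~$Z(k) := f^k(z_0)$.
Then~$|Z| = r$ and
\begin{equation}
\label{e:difference equation}
\Delta Z = M Z + g(Z).
\end{equation}
As~$g$ has coefficients in~$\OK$ and order at least~$2$, we have
\begin{equation}
\label{e:quadratic}
\nu_s(g(Z)) \le \nu_s(Z)^2
\quad \text{whenever } \nu_s(Z) < 1.
\end{equation}

\partn{2}
For each~$k$ consider the vectors of polynomials
$$ V_k(t) := \sum_{j \ge 0} (\Delta^j Z)(k) \, t^j
\quad \text{and} \quad
E_k(t) := \sum_{j \ge 0} (\Delta^j g(Z))(k) \, t^j. $$
Applying~$\Delta^j$ to~\eqref{e:difference equation} for every~$j$, we obtain~$(I - tM) V_k(t) = Z(k) + t E_k(t)$.
Therefore
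$$ \det(I - tM) \cdot V_k(t) = \adj(I - tM) \cdot \left( Z(k) + t E_k(t) \right). $$
We compare both sides in the norm~$\| \cdot \|_{1/s}$ of~$K[t]$, which is multiplicative.
The leading coefficient of~$\det(I - tM)$ is~$\pm \det M$, so this polynomial has norm at least~$\delta s^{-N}$.
The entries of the adjugate matrix are in~$\OK[t]$ and have degree at most~$N - 1$, so they have norm at most~$s^{1 - N}$.
Taking the maximum over~$k$, we get
$$ \delta \, \nu_s(Z) \le \max \left\{ s r, \nu_s(g(Z)) \right\}. $$
Together with~\eqref{e:quadratic}, this shows that
\begin{equation}
\label{e:gap}
\nu_s(Z) < \delta
\quad \text{implies} \quad
\nu_s(Z) \le \frac{s r}{\delta}.
\end{equation}

\partn{3}
Assume~$r < \delta^2$.
By~\eqref{e:gap}, the continuous function~$s \mapsto \nu_s(Z)$ takes no value in the nonempty interval~$(r/\delta, \delta)$.
Its value at~$s = 1$ is~$r$, which is at most~$r/\delta$.
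So~$\nu_s(Z) < \delta$ for every~$s$ in~$(0, 1]$.
Using~\eqref{e:gap} once more, we have~$r \le \nu_s(Z) \le s r/\delta$ for every such~$s$.
This is absurd for~$s < \delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:bound}]
Write the minimal period of~$z_0$ as~$m p^n$, with~$m$ not divisible by~$p$.
Proposition~\ref{p:p power} applied to~$f^m$ gives~$|z_0| \ge |\det(\Lambda^m - I)|^2$.
It thus suffices to show that~$|\lambda^m - 1| \ge |\lambda^q - 1|$ for each multiplier~$\lambda$.
If~$\widetilde{\lambda}^m \neq 1$, then the left side equals~$1$ and this is clear.
Otherwise, the order~$d$ of~$\widetilde{\lambda}$ divides~$m$ and~$q$.
The reduction of
$$ \frac{\lambda^m - 1}{\lambda^d - 1} = 1 + \lambda^d + \cdots + \lambda^{m - d} $$
is~$m/d$, which is nonzero in~$\tK$.
So~$|\lambda^m - 1| = |\lambda^d - 1| \ge |\lambda^q - 1|$.
\end{proof}

\section{The parabolic manifold}
\label{s:manifold}
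In~\S\ref{ss:graphs} we construct invariant graphs, by a contraction argument in the style of Hadamard and Perron.
In~\S\ref{ss:trapping} we show that they contain the small cycles.
Theorem~\ref{t:manifold} is proved in~\S\ref{ss:proof manifold}, and its corollaries in~\S\ref{ss:corollaries}.

\subsection{Invariant graphs}
\label{ss:graphs}
We split the variables as~$z = (x, y)$, where either group may be empty, and consider germs of the form
\begin{equation}
\label{e:split}
f(x, y) = (f_1(x, y), f_2(x, y)) = \left( A x + g_1(x, y), \ B y + g_2(x, y) \right).
\end{equation}
Given a vector of power series~$h(y)$ of order at least~$2$, put~$f_h(y) := f_2(h(y), y)$.
The graph~$x = h(y)$ is invariant under~$f$ precisely when
\begin{equation}
\label{e:invariance}
h \circ f_h = A h + g_1(h, y).
\end{equation}
In that case we call~$f_h$ the \emph{induced germ}.
Its linear part is~$B$.

\begin{prop}
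\label{p:graph}
Let~$f$ be an $R$-controlled germ of the form~\eqref{e:split}.
Let~$\eps$ in~$(0, R]$ be such that~$|B - I| < \eps$, and such that~$A - I$ is invertible and~$|(A - I)^{-1}| \le 1/\eps$.
Then~\eqref{e:invariance} has a solution~$h$ such that the following properties hold for every~$r$ in~$(0, \eps)$.
\begin{enumerate}
\item[1.]
We have~$\| h \|_r \le r^2/\eps$, and the induced germ is $\eps$-controlled.
\item[2.]
Putting~$u(x, y) := x - h(y)$, there is a matrix~$C$ over~$\cT_r$ such that
$$ u \circ f = (A + C) u
\quad \text{and} \quad
\| C \|_r \le r. $$
\end{enumerate}
\end{prop}
\begin{proof}
Fix~$r < \eps$ and put~$\eta := \max \{ |B - I|, r \} < \eps$.

\partn{1}
Let~$X_r$ be the complete metric space of vectors~$h(y)$ over~$\cT_r$ that have order at least~$2$ and satisfy~$\| h \|_r \le r^2/\eps$.
For~$h$ in~$X_r$ we have~$\| h \|_r \le r$, so
\begin{equation}
\label{e:substituted}
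\| g_1(h, y) \|_r \le r^2,
\quad
\| g_2(h, y) \|_r \le r^2,
\quad \text{and} \quad
\| f_h - \id \|_r \le \eta r.
\end{equation}
By~\eqref{e:divided}, every~$\varphi(y)$ in~$\cT_r$ satisfies~$\| \varphi \circ f_h - \varphi \|_r \le \eta \| \varphi \|_r$.
Hence
$$ T(h) := (A - I)^{-1} \left( h \circ f_h - h - g_1(h, y) \right) $$
is in~$X_r$.
The fixed points of~$T$ are the solutions of~\eqref{e:invariance} in~$X_r$.
For~$h$ and~$h'$ in~$X_r$, the vector~$(A - I)(T(h) - T(h'))$ is the sum of
$$ (h - h') \circ f_h - (h - h'),
\quad
h' \circ f_h - h' \circ f_{h'},
\quad \text{and} \quad
g_1(h', y) - g_1(h, y). $$
The first term has norm at most~$\eta \| h - h' \|_r$.
By~\eqref{e:divided}, the other two have norm at most~$r \| h - h' \|_r$.
So~$T$ contracts distances by the factor~$\eta/\eps < 1$, and it has a unique fixed point~$h$.
Since~$X_{r'}$ is contained in~$X_r$ for~$r < r' < \eps$, this fixed point does not depend on~$r$.
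Together with~\eqref{e:substituted}, this proves part~1.

\partn{2}
Note that~$\| f_2 \|_r \le r$, so~$u \circ f = f_1 - h \circ f_2$ is defined over~$\cT_r$.
Subtracting~\eqref{e:invariance}, we get
$$ u \circ f = A u + \left( g_1(x, y) - g_1(h, y) \right) - \left( h \circ f_2 - h \circ f_h \right). $$
By~\eqref{e:divided}, for~$i = 1, 2$ we have~$g_i(x, y) - g_i(h, y) = C_i u$, with~$\| C_i \|_r \le r$.
In particular~$f_2 - f_h = C_2 u$.
By~\eqref{e:divided} again, $h \circ f_2 - h \circ f_h = C_3 C_2 u$, with~$\| C_3 \|_r \le 1$.
Take~$C := C_1 - C_3 C_2$.
\end{proof}

\subsection{Cycles lie on the invariant graphs}
\label{ss:trapping}
In the first part of the next proposition, the function~$u$ decays under finite differences at the slowest rate that the germ allows.
This is why the nonlinear terms cannot cancel it.

\begin{prop}
\label{p:trapping}
Let~$f$, $\eps$, and~$h$ be as in Proposition~\ref{p:graph}.
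\begin{enumerate}
\item[1.]
Suppose~$\eps < 1$ and~$|A - I| \le \eps$.
Then every periodic point of norm less than~$\eps$ is on the graph of~$h$.
\item[2.]
Suppose~$\eps = 1$ and~$A = \diag(A', A'')$, where~$|(A')^{-1}| < 1$, $|A''| \le 1$, and $|\det((A'')^m - I)| = 1$ for every~$m \ge 1$.
Then every cycle contained in the open unit ball is on the graph of~$h$.
\end{enumerate}
\end{prop}
\begin{proof}
In both parts, choose~$r < \eps$ so that the given cycle is contained in the closed ball of radius~$r$.
Let~$u$ and~$C$ be given by Proposition~\ref{p:graph}.

\partn{1}
Put~$M := A - I$, so that~$|M v| = \eps |v|$ for every vector~$v$.
Consider the operator~$\Delta \varphi := \varphi \circ f - \varphi$ on~$\cT_r$.
Since~$\| f - \id \|_r \le \eps r$, by~\eqref{e:divided} we have~$\| \Delta \varphi \|_r \le \eps \| \varphi \|_r$.
We claim that for every~$j \ge 1$ there is a matrix~$C_j$ over~$\cT_r$ such that
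\begin{equation}
\label{e:iterated}
\Delta^j u = (M^j + C_j) u
\quad \text{and} \quad
\| C_j \|_r \le r \eps^{j - 1}.
\end{equation}
For~$j = 1$ take~$C_1 := C$.
For every matrix~$P$ over~$\cT_r$ we have
$$ \Delta(P u) = (P \circ f) \Delta u + (\Delta P) u. $$
So if~\eqref{e:iterated} holds for~$j$, then its first identity holds for~$j + 1$ with
$$ C_{j + 1} := M^j C + (C_j \circ f)(M + C) + \Delta C_j. $$
Each of the three summands has norm at most~$r \eps^j$, and the claim follows.

By Lemma~\ref{l:periods}, the minimal period~$j$ of a point~$z_0$ of the cycle is a power of~$p$.
Thus~$\Delta^j u = u \circ f^j - u$ vanishes at~$z_0$, and~\eqref{e:iterated} gives
$$ \eps^j |u(z_0)| = |C_j(z_0) u(z_0)| \le r \eps^{j - 1} |u(z_0)|. $$
As~$r < \eps$, we conclude that~$u(z_0) = 0$.

\partn{2}
Let~$(z_k)_{k \in \Z/m\Z}$ be the cycle.
Write~$u(z_k) = (u_k', u_k'')$ according to the blocks of~$A$, and put~$\sigma := \max_k |u(z_k)|$.
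Then
$$ u_{k + 1}' = A' u_k' + e_k'
\quad \text{and} \quad
u_{k + 1}'' = A'' u_k'' + e_k'', $$
where~$e_k'$ and~$e_k''$ have norm at most~$r \sigma$.
The first equation gives~$|u_k'| \le |(A')^{-1}| \sigma$.
Iterating the second one~$m$ times gives~$|((A'')^m - I) u_k''| \le r \sigma$, and hence~$|u_k''| \le r \sigma$.
These inequalities hold for every~$k$, so~$\sigma = 0$.
\end{proof}

We now apply this to several blocks in succession.

\begin{coro}
\label{c:elimination}
Let~$f$ be a $1$-controlled germ with linear part~$\diag(A_1, \ldots, A_\ell, B)$, where~$\ell \ge 1$, and denote by~$y$ the variables of the last block.
Suppose there are numbers~$1 > \eta_1 > \cdots > \eta_\ell > |B - I|$ such that for each~$i$
$$ |A_i - I| \le \eta_i
\quad \text{and} \quad
|(A_i - I)^{-1}| \le 1/\eta_i. $$
Then~$f$ has an invariant graph~$\{ (H(y), y) : |y| < \eta_\ell \}$ that contains every periodic point of norm less than~$\eta_\ell$.
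Moreover, $H$ has order at least~$2$ and satisfies~$|H(y)| \le |y|$, and the induced germ is $\eta_\ell$-controlled.
\end{coro}
\begin{proof}
Apply Proposition~\ref{p:graph} and part~1 of Proposition~\ref{p:trapping} with~$A = A_1$ and~$\eps = \eta_1$.
The periodic points of norm less than~$\eta_1$ lie on the resulting graph, and they project to periodic points of the induced germ having the same norm.
The induced germ is $\eta_1$-controlled and its linear part is~$\diag(A_2, \ldots, A_\ell, B)$.
We can therefore repeat the argument with~$R = \eta_1$, $A = A_2$, and~$\eps = \eta_2$, and so on.
Composing the~$\ell$ parametrizations gives~$H$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:manifold}}
\label{ss:proof manifold}
The proof comes after a uniqueness lemma.

\begin{lemm}
\label{l:uniqueness}
Let~$f$ be a germ of the form~\eqref{e:split}, where~$B$ is unipotent and~$1$ is not an eigenvalue of~$A$.
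Then~\eqref{e:invariance} has at most one solution of order at least~$2$.
\end{lemm}
\begin{proof}
Suppose~$h$ and~$h'$ are distinct solutions, and let~$D$ be the nonzero homogeneous part of~$h - h'$ of least degree~$d$.
Then~$f_h - f_{h'}$ and~$g_1(h, y) - g_1(h', y)$ have order at least~$d + 1$.
Subtracting the two equations, in degree~$d$ we get~$D \circ B = A D$.
On homogeneous polynomial maps of degree~$d$, the operator~$D \mapsto D \circ B$ is unipotent.
It commutes with~$D \mapsto A D$, which does not have~$1$ as an eigenvalue.
So their difference is invertible, and~$D = 0$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:manifold}]
Choose~$q \ge 1$ divisible by the orders of those multipliers, and of those reductions of multipliers, that are roots of unity.
The germ~$G := f^q$ has the same parabolic subspace as~$f$, and each of its multipliers~$\lambda$ is of one of the following types:
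\begin{enumerate}
\item[(a)] $|\lambda| > 1$;
\item[(b)] $|\lambda| \le 1$, and~$|\lambda^m - 1| = 1$ for every~$m \ge 1$;
\item[(c)] $0 < |\lambda - 1| < 1$;
\item[(d)] $\lambda = 1$.
\end{enumerate}
The parabolic subspace is the generalized eigenspace of type~(d).

\partn{1}
Choose linear coordinates in which the linear part of~$G$ is in Jordan form, with entries above the diagonal of norm less than~$1$ and less than every nonzero value of~$|\lambda - 1|$.
After conjugating by a homothety, $G$ is $1$-controlled.
Let~$A'$ and~$A''$ be the blocks of types~(a) and~(b), and let~$B$ be formed by the remaining ones.
These matrices satisfy the hypotheses of Proposition~\ref{p:graph} with~$\eps = 1$, and those of part~2 of Proposition~\ref{p:trapping}.
So the cycles of~$G$ in the open unit ball lie on an invariant graph, whose induced germ is $1$-controlled and has only multipliers of types~(c) and~(d).

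If there are multipliers of type~(c), group them according to the value of~$|\lambda - 1|$ and apply Corollary~\ref{c:elimination} to the induced germ.
In either case we obtain a germ of submanifold~$W$ that is tangent to the parabolic subspace, is invariant under~$G$, and contains every cycle of~$G$ that is contained in a sufficiently small ball.
A cycle of~$f$ contained in a small neighborhood of the origin is a union of such cycles of~$G$, so it is contained in~$W$.

\partn{2}
A germ of submanifold tangent to the parabolic subspace is the graph of a series of order at least~$2$.
By Lemma~\ref{l:uniqueness} applied to~$G$, the germ~$W$ is the only one that is invariant under~$G$.
This proves uniqueness.
The linear part of~$f$ restricts to an automorphism of the parabolic subspace, so~$f(W)$ is again a germ of submanifold tangent to it.
It is invariant under~$G$, because~$G$ commutes with~$f$.
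Hence~$f(W) = W$.
\end{proof}

\subsection{Proofs of the corollaries}
\label{ss:corollaries}

\begin{proof}[Proof of Corollary~\ref{c:semiparabolic}]
Choose coordinates in which~$f$ has the form~\eqref{e:split}, where~$y$ is a single variable and~$B = \gamma$ is a root of unity.
Then~$W$ is the graph of a series~$h(y) = \sum_{d \ge 2} h_d y^d$.
The origin has arbitrarily small neighborhoods that~$f$ maps into themselves.
So, by Theorem~\ref{t:manifold}, it is isolated for~$f$ if it is isolated for the germ in one variable~$f_h(y) = \gamma y + \cdots$.
By~\cite[Theorem~A and Corollary~C]{LinRiv16b}, there is a nonzero polynomial in finitely many coefficients of~$f_h$, depending only on~$\gamma$, whose nonvanishing implies the latter property.

Equation~\eqref{e:invariance} expresses~$(\gamma^d I - A) h_d$ as a polynomial in~$h_2$, \ldots, $h_{d - 1}$ and in finitely many coefficients of~$g$.
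Since~$\gamma^d I - A$ is invertible, each coefficient of~$f_h$ is a polynomial in those of~$g$.
We thus obtain a polynomial condition on~$g$.
This polynomial is nonzero: If~$g_1 = 0$ and~$g_2$ depends only on~$y$, then~$h = 0$ and~$f_h(y) = \gamma y + g_2(y)$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:xie}]
Let~$K$ be the completion of an algebraic closure of~$k$, and let~$z_0$ be a point of period~$m$ having a multiplier that is not a root of unity.
The germ~$f^m(z_0 + z) - z_0$ is normalized, so it maps each small ball around the origin into itself.
Its parabolic subspace has dimension less than~$N$.
By Theorem~\ref{t:manifold}, the periodic points of~$f$ in some ball around~$z_0$ are zeros of a nonzero power series converging on that ball.
By the identity theorem, the zeros of this series with coordinates in~$k$ form a closed set with empty interior in the ball.
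So the periodic points are not dense in any neighborhood of~$z_0$, which proves part~1.

If the periodic points are dense in a nonempty open set, then this set contains one of them.
This proves the first assertion of part~2.
For the second, note that if the Jacobian determinant is the constant~$J$, then the product of the multipliers of a point of period~$m$ is~$J^m$.
\end{proof}

\section{Optimal cycles}
\label{s:optimal}
We prove the two parts of Theorem~\ref{t:optimal} in~\S\ref{ss:sharp bound} and~\S\ref{ss:example}, respectively.
Both come down to a map in one variable on an invariant curve.
Throughout this section we put
$$ \rho := \lambda_{N - 1} - 1,
\quad
\lambda := \lambda_N,
\quad \text{and} \quad
\alpha := \frac{\lambda - 1}{\rho}. $$
Thus~$|\rho| = \eps_{N - 1}$ and~$0 < |\alpha| \le 1$, and the two bounds in~\eqref{e:optimal} are~$|\rho| \cdot |\alpha|$ and~$|\rho| \cdot |\alpha|^{\frac{p - 1}{p}}$.

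\subsection{The sharp lower bound}
\label{ss:sharp bound}
The following lemma keeps track of the powers of~$\rho$ in the iterates of a map close to the identity.

\begin{lemm}
\label{l:quotients}
Let~$\cA$ be either~$\OK[[w]]$ or~$\OK[w]$, let~$\xi(w) = \alpha w + \cdots$ be in~$w \cA$, and put~$\psi(w) := w + \rho \xi(w)$.
Then the operator~$D \varphi := (\varphi \circ \psi - \varphi)/\rho$ maps~$\cA$ to itself, and for every~$n \ge 0$
$$ \xi_n := D^{p^n}(w) = \frac{\psi^{p^n}(w) - w}{\rho^{p^n}}. $$
For~$n \ge 1$, the quotient~$Q_n := \xi_n / \xi_{n - 1}$ is in~$\cA$, and~$Q_n(0) = \alpha^{p^n - p^{n - 1}}$.
\end{lemm}
\begin{proof}
For~$\varphi$ in~$\cA$ and~$\tau$ in~$w \cA$, the difference~$\varphi(w + \tau) - \varphi(w)$ is in~$\tau \cA$.
Taking~$\tau = \rho \xi$ shows that~$D$ maps~$\cA$ to itself.
In characteristic~$p$ we have~$D^{p^n} \varphi = (\varphi \circ \psi^{p^n} - \varphi)/\rho^{p^n}$, which gives the formula for~$\xi_n$.
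Taking~$\tau = \rho^{p^{n - 1}} \xi_{n - 1}$ shows that~$D^{p^{n - 1}}$ maps~$\cA$ into~$\xi_{n - 1} \cA$.
Hence~$\xi_n$ is in~$\xi_{n - 1} \cA$.
Finally, $\xi_n(w) = \alpha^{p^n} w + \cdots$, and this gives the value of~$Q_n(0)$.
\end{proof}

\begin{proof}[Proof of part~1 of Theorem~\ref{t:optimal}]
Denote the germ by~$\Lambda z + g(z)$.
The minimal period of~$z_0$ is a power~$p^n$ by Lemma~\ref{l:periods}.
If~$n = 0$, then
$$ \eps_N |z_0| \le |(\Lambda - I) z_0| = |g(z_0)| \le |z_0|^2, $$
as wanted.
Suppose~$n \ge 1$.
We can assume~$|z_0| < |\rho|$, since otherwise there is nothing to prove.
Group the indices~$i$ satisfying~$\eps_i \ge |\rho|$ according to the value of~$\eps_i$, and apply Corollary~\ref{c:elimination}, with~$\eta_\ell = |\rho|$.
If~$\eps_N = |\rho|$, then the invariant graph is reduced to the origin, which contradicts~$z_0 \neq 0$.
So~$\eps_N < |\rho|$, and~$z_0$ is on an invariant curve parametrized by the last coordinate~$y$.
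The last coordinate~$y_0$ of~$z_0$ satisfies~$|y_0| = |z_0|$, and it has minimal period~$p^n$ for the induced germ
$$ \phi(y) = \lambda y + \sum_{j \ge 2} c_j y^j. $$
This germ is $|\rho|$-controlled, so~$|c_j \rho^{j - 2}| \le 1$ for every~$j \ge 2$.
Therefore
$$ \psi(w) := \frac{\phi(\rho w)}{\rho} = w + \rho \Bigl( \alpha w + \sum_{j \ge 2} c_j \rho^{j - 2} w^j \Bigr) $$
is as in Lemma~\ref{l:quotients}, with~$\cA = \OK[[w]]$.

We conclude as in~\cite[Lemma~2.3]{LinRiv16a}.
The cycle of~$w_0 := y_0/\rho$ under~$\psi$ consists of~$p^n$ zeros of~$Q_n$ in~$\mK$.
They all have the same norm, because~$|\psi(w)| \le |w|$.
The monic polynomial having these points as roots divides~$Q_n$ in~$\OK[[w]]$.
Comparing constant terms, we get
$$ |w_0|^{p^n} \ge |Q_n(0)| = |\alpha|^{p^n - p^{n - 1}}. $$
That is, $|z_0| \ge |\rho| \cdot |\alpha|^{\frac{p - 1}{p}}$.
\end{proof}

\subsection{A polynomial map with optimal cycles}
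\label{ss:example}
Letting the map act linearly on the first~$N - 2$ coordinates, we can assume~$N = 2$.
Since~$\tK$ is infinite, there is a nonzero~$\beta$ in~$\tK$ such that
\begin{equation}
\label{e:beta}
\beta \neq \widetilde{\alpha}
\quad \text{and} \quad
(\beta - \widetilde{\alpha})^{p - 1} \neq \widetilde{\alpha}^{p - 1}.
\end{equation}
Each residue class of~$\OK$ is uncountable.
So there are~$a$ and~$b$ in~$\OK$ that are algebraically independent over~$k_0 := \F_p(\lambda, \rho)$ and satisfy~$\widetilde{a} = - \beta - \widetilde{\alpha}$ and~$\widetilde{b} = \beta$.
Put~$L(x, y) := \lambda + a y + b x + y^{p^2 - 1}$ and
\begin{equation}
\label{e:example}
f(x, y) := \left( (1 + \rho) x + \left( \alpha (\lambda + 1) - 1 \right) y^2 + x (L^2 - \lambda^2), \ y L \right).
\end{equation}
This polynomial map is normalized, and its linear part is~$\diag(\lambda_1, \lambda_2)$.

Since~$\alpha (\lambda + 1) \rho = \lambda^2 - 1$, on the parabola~$y^2 = \rho x$ the first coordinate of~$f$ equals~$x L^2$.
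So this parabola is invariant.
In the coordinate~$y$, the map~$f$ acts on it by
$$ \phi(y) := \lambda y + a y^2 + \frac{b}{\rho} y^3 + y^{p^2}. $$
Moreover, $\psi(w) := \phi(\rho w)/\rho$ equals~$w + \rho \xi(w)$, where
$$ \xi(w) := \alpha w + a w^2 + b w^3 + \rho^{p^2 - 2} w^{p^2}
\quad \text{and} \quad
\widetilde{\xi}(w) = w (w - 1)(\beta w - \widetilde{\alpha}). $$
Let~$\xi_n$ and~$Q_n$ be the polynomials in~$\OK[w]$ given by Lemma~\ref{l:quotients}.
We prove part~2 of Theorem~\ref{t:optimal} after the next two lemmas.

\begin{lemm}
\label{l:degree}
For every~$n \ge 1$, the reduction of~$Q_n$ has degree~$p^n$.
\end{lemm}
\begin{proof}
The operator~$D$ reduces to the derivation~$\partial := \widetilde{\xi} \frac{d}{dw}$ of~$\tK[w]$, so~$\widetilde{\xi}_n = \partial^{p^n}(w)$.
Put~$\theta := \widetilde{Q}_1$.
Since~$\partial^p$ is a derivation sending~$w$ to~$\theta \widetilde{\xi}$, we have~$\partial^p = \theta \partial$.
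As~$\partial^p$ commutes with~$\partial$, it follows that~$\theta' = 0$.
By induction,
$$ \partial^{p^n} = \theta^{1 + p + \cdots + p^{n - 1}} \partial,
\quad \text{and so} \quad
\widetilde{Q}_n = \theta^{p^{n - 1}}. $$
It remains to show that~$\theta$ has degree~$p$.

Each application of~$\partial$ raises degrees by at most~$2$.
So~$\theta \widetilde{\xi}$ has degree at most~$2p + 1$, and~$\theta$ has degree at most~$2p - 2$.
Because~$\theta' = 0$, the polynomial~$\theta$ is either constant or of degree~$p$.
We have~$\theta(0) = \widetilde{\alpha}^{p - 1}$ by Lemma~\ref{l:quotients}.
On the other hand, $\partial$ preserves the ideal generated by~$w - 1$, and modulo its square it acts by multiplication by~$\widetilde{\xi}'(1) = \beta - \widetilde{\alpha}$.
From~$\partial^p = \theta \partial$ we get
$$ (\beta - \widetilde{\alpha})^p = \theta(1) (\beta - \widetilde{\alpha}). $$
By~\eqref{e:beta} we have~$\theta(1) \neq \theta(0)$, so~$\theta$ is not constant.
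\end{proof}

The next argument is adapted from~\cite[Lemma~5.2]{LinRiv16a}.

\begin{lemm}
\label{l:simple}
For every~$m \ge 1$, the roots of~$\psi^m(w) - w$ are simple.
\end{lemm}
\begin{proof}
Otherwise there is~$y_0$ such that~$\phi^m(y_0) = y_0$ and~$(\phi^m)'(y_0) = 1$.
The polynomial~$\phi^m(y) - y$ is monic, so~$y_0$ is integral over the polynomial ring~$k_0[a, b]$.
Hence the $k_0$-homomorphism sending~$a$ and~$b$ to~$0$ extends to a homomorphism from~$k_0[a, b, y_0]$ to an algebraic closure of~$k_0$.
It sends~$\phi$ to~$\lambda y + y^{p^2}$, whose derivative is the constant~$\lambda$.
Therefore~$\lambda^m = 1$.
Then~$\lambda - 1$ is algebraic over~$\F_p$, so its norm is~$0$ or~$1$.
This contradicts~$0 < \eps_N < 1$.
\end{proof}

\begin{proof}[Proof of part~2 of Theorem~\ref{t:optimal}]
Let~$w_0$ in~$\OK$ be periodic for~$\psi$.
The corresponding point~$(\rho w_0^2, \rho w_0)$ of the parabola is periodic for the map~\eqref{e:example}, with the same minimal period, and its norm is~$|\rho| \cdot |w_0|$.
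So we need a fixed point of~$\psi$ of norm~$|\alpha|$, and for each~$n \ge 1$ a point of minimal period~$p^n$ and norm~$|\alpha|^{\frac{p - 1}{p}}$.

We use the following consequence of the factorization into linear factors.
If a polynomial in~$\OK[w]$ has a nonzero reduction of degree~$d$, then it has exactly~$d$ roots in~$\OK$, counted with multiplicity, and the product of their norms is the norm of its constant term.

The reduction of~$\xi(w)/w$ is~$(w - 1)(\beta w - \widetilde{\alpha})$.
So this polynomial has two roots in~$\OK$, one of which has norm~$1$.
The other one is a fixed point of~$\psi$ of norm~$|\alpha|$.

Let~$n \ge 1$.
By Lemma~\ref{l:degree}, the polynomial~$Q_n$ has exactly~$p^n$ roots in~$\OK$.
Let~$w_0$ be one of them.
By Lemma~\ref{l:simple}, it is a simple root of~$\xi_n = Q_n \xi_{n - 1}$, so it is not a root of~$\xi_{n - 1}$.
Thus the minimal period of~$w_0$ is~$p^n$.
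Its cycle consists of~$p^n$ roots of~$Q_n$ in~$\OK$, and hence of all of them.
Since~$|\psi(w)| \le |w|$ on~$\OK$, they have the same norm.
We conclude that
$$ |w_0|^{p^n} = |Q_n(0)| = |\alpha|^{p^n - p^{n - 1}}, $$
that is, $|w_0| = |\alpha|^{\frac{p - 1}{p}}$.
\end{proof}

\end{document}
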